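# Wormald's conjectures on the random $d$-process: contiguity for $d\le5$, and $d$-connectivity for all $d\ge3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1999 Wormald conjectured that the final graph of the random $d$-process is $d$-connected with high probability, and that it is contiguous to the uniform random $d$-regular graph. Harangi and Márton recently refuted contiguity for $d\ge31$. We prove contiguity for $2\le d\le5$, and $d$-connectivity for every $d\ge3$.

## 1. Introduction

The *$d$-process* starts with the empty graph on $n$ vertices. It repeatedly joins a uniformly random non-adjacent pair of vertices of degree less than $d$, until no such pair remains. Throughout, $d\ge2$ is fixed and $dn$ is even.

Ruciński and Wormald [RW92] proved that with high probability (whp) the final graph is $d$-regular. Let $P_n$ be its law conditioned on this event, and let $Q_n$ be the uniform law on $d$-regular graphs. Wormald [W, Conjectures 6.2 and 6.3] conjectured that:

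* for $d\ge3$, the final graph is whp $d$-connected;
* $P_n$ and $Q_n$ are mutually contiguous, that is, $P_n(A_n)\to0$ if and only if $Q_n(A_n)\to0$.

**Previous results.** For $d\ge3$ the final graph is whp connected [RW02]. Both conjectures are listed as open in [RW23]. Molloy, Surya and Warnke [MSW] disproved the analogue of contiguity for degree sequences that are not nearly regular. Harangi and Márton [HM] proved that $P_n$ and $Q_n$ are asymptotically singular for $d\ge31$, because correlations between the arrival times of incident edges produce an excess of cycles. To my knowledge, contiguity was not known for any $d\ge2$, nor $d$-connectivity for any $d\ge3$.

**Theorem 1.** For $d\in\{2,3,4,5\}$, the laws $P_n$ and $Q_n$ are mutually contiguous.

**Theorem 2.** For every $d\ge3$, the final graph of the $d$-process is whp $d$-connected.

Thus the truth of the contiguity conjecture depends on $d$. By [RoW], Theorem 1 shows that the 3-, 4- and 5-processes whp produce Hamiltonian graphs. Contiguity for $6\le d\le30$ remains open; Theorem 3 gives a sufficient condition for it.

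**Method.** We start from the idea of Janson and Luczak [JL]: run a greedy algorithm in a continuous time in which the vertices evolve independently, and analyse it through empirical distributions. Here the independence is only approximate. However, a suitable clock gives the process an exact density with respect to a Gibbs measure built from independent vertex clocks, and we show that this density is tight.

A related balls-in-bins model appears in [RW23], and the local limit of the process was studied in [RSW]. We also use small subgraph conditioning [RoW, J], with the second moment truncated by overlap as in [CEJKK, MSS].

**Notation.** Put $b=d-1$, $N=dn$, $m=N/2$ and $\lambda_\ell=b^\ell/(2\ell)$. We use two classical facts [W]:

* a uniform pairing of $N$ half-edges, $d$ at each vertex, is simple with probability tending to $\mathfrak m_0=e^{-b/2-b^2/4}$;
* under $Q_n$, the numbers $X_\ell$ of $\ell$-cycles, $\ell\ge3$, converge to independent $\mathrm{Po}(\lambda_\ell)$ variables.

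A parameter $T$ will tend to infinity after $n$. We write $o_T(1)$ for a quantity that vanishes in this iterated limit.

## 2. Independent clocks on a tree

For $1\le i\le d$ let $p_i(t)=\Pr(\mathrm{Po}(t)=d-i)$, and set
$$u=\sum_i p_i,\quad r=\sum_i ip_i,\quad \theta=\frac ur,\quad \varepsilon=1-\theta,\quad \pi=\frac ud,\quad w(s)=\int_0^s\frac{dx}{u(x)}.$$
Then $u'=-p_1$, $r'=-u$ and $1/d\le\theta\le1$. We have the elementary bounds
$$p_i(t)\le \frac{Cu(t)}{(1+t)^{i-1}},\quad \varepsilon(t)\le\frac C{1+t},\quad e^{-s}\le\frac{u(t+s)}{u(t)}\le de^{-s/d},\tag{1}$$
and hence $1-e^{-s}\le u(s)w(s)\le\min(s,d^2)$.

Give a vertex a rate-one Poisson clock. Its first $d$ rings, in random order, are the *times* of its edges. Its next ring $S$ is its *spin*, with law $\gamma(ds)=s^de^{-s}ds/d!$. Given $S$, the times are independent and uniform on $[0,S]$. Each time has density $\pi$. Given that a specified time equals $x$, the spin has density $p_1(s)/u(x)$ on $s>x$.

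Give an edge with end spins $s,s'$ and time $x$ the weight
$$\frac{\mathbf 1[x<s\wedge s']\,dx}{ss'\pi(x)},\qquad\text{of total mass}\quad k(s,s')=\frac{d\cdot w(s\wedge s')}{ss'}.\tag{2}$$
The operator $K$ with kernel $k$ on $L^2(\gamma)$ passes from a spin to a time and back. It is therefore Markov and positive semidefinite. It is Hilbert–Schmidt, since $\|K\|_{HS}^2\le2\int(uw/s)^2ds<\infty$. As $k>0$, its eigenvalues are $1>\kappa_1\ge\kappa_2\ge\dots\ge0$. Put $\delta_\ell=\sum_i\kappa_i^\ell$.

In the *tree model*, the spins form the stationary Markov chain $K$ indexed by the $d$-regular tree. Given the spins, the edge times are independent, with laws proportional to (2). Each vertex then has the clock law above, and the two sides of an edge are independent given its time.

Say that *non-reconstruction* holds if, on the rooted $b$-ary tree and for all $s,s'>0$, the laws of the level-$\ell$ spins given root spin $s$ and given root spin $s'$ have total variation distance tending to $0$.

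**Theorem 3.** If non-reconstruction holds and $b\kappa_1^2<1$, then $P_n$ and $Q_n$ are mutually contiguous.

### Labels and clusters

Let $T$ be a large integer. An edge is *free with label* $a\in\{1,\dots,T^2\}$ if its time lies in $[(a-1)/T,a/T)$ and both end spins are at least $a/T$. All other edges are *tied*.

Let $\pi_a$ be the probability of label $a$ in the tree model, and $\phi_a(s)$ its probability given one end spin. The part of $k$ with label $a$ has rank one, so it equals $\phi_a(s)\phi_a(s')/\pi_a$. Write $K=K_0+K_*$ for the free and tied parts. By dominated convergence, $\|K_*\|_{HS}\to0$ as $T\to\infty$.

A *cluster* is a component of the tied edges, possibly a single vertex. It carries its spins, the times of its tied edges and the labels of its free half-edges. The cluster $\mathcal C$ of the root $o$ reaches distance $\ell$ with probability at most $d^\ell\|K_*\|^\ell$, and a ball of radius $\ell$ has at most $d^{\ell+1}$ vertices. Hence $\mathbb E|\mathcal C|^3\to1$ as $T\to\infty$.

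Let $r_v(t)$ count the edges at $v$ with time greater than $t$. Put $z_t(v)=\mathbf 1[r_v(t)\ge1]-\theta(t)r_v(t)$, which has mean zero.

**Lemma 4.** For large $T$ and $t,t'\ge T$, let
$$c(t,t')=\frac{\mathbb E\big[z_t(o)\sum_{v\in\mathcal C}z_{t'}(v)\big]}{\sqrt{u(t)u(t')}}.$$
Then $c(t,t)=\varepsilon(t)+O(t^{-2})$ and $\iint c^2<\infty$. Also $\mathbb E[r_o(t)\sum_{v\in\mathcal C}r_v(t)]\le Cu(t)$.

*Proof.* Consider first $v=o$. By (1), both $\mathbb Ez_t^2$ and $\varepsilon u$ equal $p_2+O(u/t^2)$. For $t'\ge t$ we have $\mathbb E|z_tz_{t'}|\le Cu(t')/t'$. After normalisation this is at most $Ce^{-(t'-t)/(2d)}/t'$, which is square integrable.

Next, $|z_t|\le\varepsilon\mathbf 1[r_v\ge1]+d\,\mathbf 1[r_v\ge2]$. Given $S$ and one edge time $x$, the probability that another edge is later than $t$ is at most $b(S-t)_+/t$. Thus
$$\mathbb E\big[|z_t|\bigm|x\big]\le\frac Ct\,\big(1+(x-t)_+\big)\frac{u(x\vee t)}{u(x)}.$$
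This function has $L^2(\pi)$ norm at most $C\sqrt{u(t)}/t$.

For $v$ at distance $\ell\ge1$, drop the requirement that the first and last edges of the path from $o$ to $v$ be tied. By the Markov property, $v$ contributes at most $C\|K_*\|^{(\ell-2)_+}/(tt')$ to $|c(t,t')|$. These terms sum to $O(1/(tt'))$. The last assertion follows in the same way from $\mathbb E[r_v(t)\mid x]\le d\,u(x\vee t)/u(x)$. ∎

## 3. Non-reconstruction for $d\le5$

Theorem 1 follows from Theorem 3 and the next result.

**Proposition 5.** For $2\le d\le5$, non-reconstruction holds and $b\kappa_1^2<1$.

*Proof.* Let $F_\ell(s)$ be the density of the level-$\ell$ spins given root spin $s$. Let $I_\ell(s)=\int F_\ell'(s)^2/F_\ell(s)$ be its Fisher information, where the integral is over the observed spins.

The score $\partial_s\log k(s,s')=-1/s+\mathbf 1[s'>s]/(u(s)w(s))$ is bounded locally in $s$, so $\log F_\ell$ is locally Lipschitz. A child's spin exceeds $s$ with probability $uw/s\ge u\ge1-s^d$. Therefore
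$$I_1(s)=b\,\frac{1-uw/s}{s\,uw}\le C\min(s^{d-2},s^{-1})\le Cs^{d-3}.$$

Put $H(t)=tp_1(t)/u(t)$. The density $F_{\ell+1}$ is a product of $b$ factors of the form
$$f(s)=\frac1s\int_0^sG(x)\,dx,\qquad G(x)=\frac1{u(x)}\int_x^\infty p_1F_\ell .$$
Integration by parts, justified by the inductive bound $I_\ell(s)=O(s^{d-3})$, gives
$$f'(s)=\frac1{s^2}\int_0^sxG'(x)\,dx,\qquad xG'(x)=\frac{H(x)}{u(x)}\int_x^\infty uF_\ell'.$$
Apply Cauchy–Schwarz to both integrals. Since Fisher information adds over independent observations,
$$I_{\ell+1}(s)\le\frac b{s^3}\int_0^s\frac{H(x)^2}{u(x)}\int_x^\infty\frac{t\,u(t)}{H(t)}I_\ell(t)\,dt\,dx.\tag{3}$$

Let $\Theta=ut^{d-1}/H^2$. From $tH'/H=d-t+H$ we get $-t\Theta'/\Theta=3H+d+1-2t$. This exceeds $bH/d$ exactly when
$$(2d+1)t^d-d!\,(2t-d-1)\sum_{i<d}t^i/i!>0.$$
For $d=2,3,4,5$ the left side is, respectively,
$$t^2+2t+6,\qquad t^3+12t+24,\qquad t^2(t-2)^2+8t^2+72t+120,$$
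$$t(t^2-5t-13)^2+t(t-5)^2+286t+720.$$
All four are positive for $t>0$. Moreover, $(3H+d+1-2t)/H$ tends to $\infty$ at $0$ and to $1>b/d$ at $\infty$. So there is $\beta<1/b$ with $\Theta H/t\le-\beta d\,\Theta'$ everywhere.

Substituting $t^{d-3}$ for $I_\ell$ in (3), the inner integral is at most $\beta d\,\Theta(x)$, and the right side is at most $b\beta s^{d-3}$. Hence $I_\ell(s)\le C(b\beta)^\ell s^{d-3}$. The total variation distance in question is at most $|\int_s^{s'}\sqrt{I_\ell}|$, which tends to $0$.

The same argument with one child per vertex gives $|(K^\ell f)'(s)|\le C_f\beta^{\ell/2}s^{(d-3)/2}$ for bounded $f$. So $\|K^\ell f\|_2=O(\beta^{\ell/2})$ for bounded $f$ of mean zero. Such functions are dense in $1^\perp$, so $\kappa_1^2\le\beta$. ∎

## 4. The process in continuous time

From now on $d\ge2$ is arbitrary. Give each vertex $d$ half-edges; a new edge uses a uniformly random unused half-edge at each end. Let $r_v$ be the number of unused half-edges at $v$, and call $v$ *unsaturated* if $r_v\ge1$. Let $U_i$ count the vertices with $r_v=i$, and put
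$$U=\sum_{i\ge1}U_i,\qquad W=\sum_{i\ge2}U_i,\qquad R=\sum_i iU_i,\qquad Z=U-\theta R.$$
Let $B$ count the edges with both ends unsaturated. There are $A=\binom U2-B$ available pairs, and $A\ge cR^2$ whenever $A>0$.

**The clock.** At time $t$, add each available pair at rate $1/(\theta(t)(R-1))$. The jump chain is the $d$-process. Let $S_v$ be the saturation time of $v$ plus an independent $\mathrm{Exp}(1)$ variable.

Let $\mathbb P$ be the law of the pairing, times and spins, restricted to the event that the final graph is regular. It has mass $1-o(1)$. Let $\mu$ be the measure on simple pairings with times and spins given by
$$\mu=\frac1{(N-1)!!}\prod_v\gamma(dS_v)\prod_{e}\big(\text{the weight (2) of }e\big).$$

**Lemma 6.** The density $\rho=d\mathbb P/d\mu$ satisfies
$$\log\rho=\int_{\{R>0\}}\left[-\frac{Z^2}{2\theta R}+\frac{U(R-U)}{2\theta R(R-1)}+\frac B{\theta(R-1)}\right]dt.\tag{4}$$

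*Proof.* Write $x_e$ for the edge times. Apart from the common factor $\prod_v(e^{-S_v}/d!)/(N-1)!!$, the density of $\mu$ is $\prod_e\pi(x_e)^{-1}$, and that of $\mathbb P$ is
$$\prod_e\theta(x_e)^{-1}\exp\int\Big(U-\frac A{\theta(R-1)}\Big)dt.$$
Since $\pi(x)/\theta(x)=\exp(-\int_0^x\theta)$, we get $\log\rho=\int\big(U-\theta R/2-A/(\theta(R-1))\big)dt$. Now complete the square. ∎

Let $N_a$ be the number of half-edges with label $a$. Put $\tau=c_0\log n$, where $c_0=c_0(d)\le1/100$ is a small positive constant.

**Lemma 7.** Under $\mathbb P$, whp $|U_i(t)-np_i(t)|\le n^{3/4}$ for all $i$ and all $t\le\tau$. For fixed $T$ we have $N_a=N\pi_a+O_p(\sqrt n)$. For a fixed step function $f$ with finitely many jumps, $\sum_vf(S_v)=n\int f\,d\gamma+O_p(\sqrt n)$.

*Proof.* An unsaturated vertex gains an edge at rate $U/(\theta R)+O(1/R)$. So $U_i$ has drift $(U_{i+1}-U_i)U/(\theta R)+O(1)$, with $U_{d+1}=0$. The main term is uniformly Lipschitz on the nonnegative orthant, and $(np_i)_i$ solves the corresponding differential equation. There are at most $m$ bounded jumps, so the martingale parts are uniformly $O_p(\sqrt n)$. Gronwall's inequality gives errors $O_p(\sqrt n)e^{Ct}$, which proves the first claim.

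Say that $v$ *rings* whenever it gains an edge, and once more at $S_v$. On bounded time intervals, every vertex that has rung at most $d$ times rings at rate $1+O_p(n^{-1/2})$. The same estimate therefore gives the claim about $f$.

For $N_a$, classify the edges added since time $(a-1)/T$ by the numbers of rings at their two ends. The two ends of an existing edge never ring together again. Up to $O_p(\sqrt n)$, these counts therefore follow the linear equations in which edges arrive at rate $nu/2$, with independently chosen ends, which then ring independently at rate one. Gronwall's inequality gives
$$N_a=n\int_{(a-1)/T}^{a/T}u(x)\Big(\frac{u(a/T)}{u(x)}\Big)^2dx+O_p(\sqrt n)=N\pi_a+O_p(\sqrt n).\qquad∎$$

Call a path or cycle *bad* if at least half of its edges are tied. Let $\Delta=\sum d^{2\ell}$, summed over bad directed paths, where $\ell\ge1$ is the length of the path.

**Lemma 8.** Under $\mathbb P$:

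(a) The integral over $t\ge\tau$ of the second term in (4), and the whole integral of the third term, are $O_p(1)$.

(b) There are $\eta_T\to0$ and whp events $\mathcal G$ such that, for every $\ell$, the expected numbers of bad cycles and bad paths of length $\ell$, restricted to $\mathcal G$, are at most $\eta_T^\ell$ and $n\eta_T^\ell$ respectively.

*Proof.* Index the states by $j=R/2$, which decreases from $m$. *Step $j$* adds an edge to state $j$. Put $\sigma_j=(1+\log(m/j))^{-3/4}$, so that $\sum_j\sigma_j^2/j=O(1)$.

*A bound on $W_j$.* Let $\Omega_j=\sum_{v:r_v\ge2}(\log n)^{r_v-1}$, set to zero after the process gets stuck. An unsaturated vertex is hit at step $j$ with probability at least $2(U-d)/U^2\ge1/j-C/j^2$. Hence, for $j\ge2$,
$$\mathbb E\Big[\frac{\Omega_{j-1}}{j-1}\Bigm|\text{past}\Big]\le\frac{\Omega_j}j\Big(1+\frac C{j\log n}+\frac C{j^2}\Big).$$
The product of these factors is bounded. By Lemma 7 and (1), whp $\Omega_j/j\le C$ at time $\tau$. The supermartingale maximal inequality now gives
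$$\max\{W_j/j:\ j\le R(\tau)/2\}=O_p(1/\log n).\tag{5}$$
For $t\le\tau$, Lemma 7 gives $W_j/j\le C/(1+t)$ and $\log(m/j)\le t+o(1)$. So whp the final graph is regular, $R(T)\le2nr(T)$, and $W_j\le Cj\sigma_j$ for all $j$. Let $\mathcal G$ be this event.

*Prescribed paths and cycles.* Define a symmetric matrix by $\psi(j,j')=C\sigma_{j'}j^{-1/4}j'^{-3/4}$ for $j\le j'$. Consider the event that $\mathcal G$ holds and the edges added at distinct steps $j_1,\dots,j_\ell$ form, in that order, a path or a cycle. We claim that its probability is at most
$$C\prod\psi(j_i,j_{i+1}),\tag{6}$$
with one factor for each pair of consecutive edges.

Orient new edges at random, and prescribe the role of each end, at a cost of $2^\ell$. Declare failure as soon as the bound on $W_j$ fails or the pattern becomes impossible. A vertex with two prescribed edges is *tracked* between their two steps. Give a history the weight $\prod_{v\text{ tracked}}4^{r_v}$, or $0$ after failure.

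At an unprescribed step with $h$ tracked vertices, each hit divides the weight by $4$. Compare with two independent uniform choices of an unsaturated vertex. At most $2dh$ ordered pairs meeting a tracked vertex are unavailable. So the expected weight is multiplied by at most
$$\Big(1-\frac{3h}{4U}\Big)^2+\frac{2dh}{U^2}\le\exp\Big(-\frac{3h}{4j}+\frac{Ch}{j^2}\Big).$$
As $h\le2j$, we may also insert this factor at each prescribed step, at constant cost.

At a prescribed step $j$, an end that starts being tracked must have $r_v\ge2$, which costs a factor $C\sigma_j$. An end that is already tracked is a specified vertex, which costs $C/j$. A vertex tracked from step $j'$ to step $j$ thus contributes $C\sigma_{j'}(j/j')^{3/4}/j$. This proves (6). Tracking both ends of a single edge gives, in the same way,
$$\mathbb E[B_j;\mathcal G]\le C\sum_{j'>j}\sigma_{j'}^2(j/j')^{3/2}.\tag{7}$$

*Part (a).* Given the jump chain, the integral of $1/(\theta(R-1))$ over state $j$ has mean $1/A_j\le C/j^2$. So the two integrals have conditional means at most $C\sum_{j\le R(\tau)/2}W_j/j^2$ and $C\sum_jB_j/j^2$. These are $O_p(1)$ by (5) and (7).

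*Part (b).* We have $\|\psi\|_{HS}^2\le C\sum_j\sigma_j^2/j=O(1)$. Restricting one index to $j\le nr(T)$ reduces this bound to
$$C\sum_j\frac{\sigma_j^2}{j}\min\Big(1,\sqrt{nr(T)/j}\Big)=o_T(1).$$
Call $v$ *marked* if $S_v$ and the saturation time of $v$ lie in the same interval of the grid $\mathbb Z/T$. Given the process, the marks are independent and have probability at most $1/T$.

On $\mathcal G$, a tied edge either has a marked end or is added at a step $j\le nr(T)$. So a bad path or cycle of length $\ell$ has at least $\ell/8$ marked vertices or at least $\ell/4$ such steps. There are at most $2^{\ell+2}$ ways to choose their positions. Now sum (6), bounding traces and matrix products by products of Hilbert–Schmidt norms. ∎

Considering a longest tied path from each vertex gives
$$\sum_{\mathcal C}|\mathcal C|^3\le d^2(n+\Delta).\tag{8}$$
Now take two configurations on the same graph, and the union of their tied edges. Every path or cycle in the union is bad in one of them. So the components of the union satisfy (8) with $\Delta+\Delta'$ in place of $\Delta$, and the union is a forest if neither configuration has a bad cycle.

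## 5. The Gibbs measure as a Poisson process of clusters

Since $K$ is compact, we can choose orthonormal mean-zero step functions $f_1,\dots,f_p$ whose projection $\Pi$ satisfies $b\|(I-\Pi)K(I-\Pi)\|<1$ on $1^\perp$. They do not depend on $T$. Put
$$y_i=n^{-1/2}\sum_vf_i(S_v),\qquad g_a=\frac{N_a-N\pi_a}{\sqrt{N\pi_a}}.$$
Given $M\ge2d^2$ and $\alpha>0$, call a configuration *admissible* if its tied edges form a forest, $\sum|\mathcal C|^3\le Mn$, and $|N_a-N\pi_a|\le\alpha N$ for all $a$. Let $\nu_T$ be $e^{-b|y|^2/2}\mu$ restricted to admissible configurations, and let $\hat\nu_T$ be its normalisation.

We also need the *pair model*: one pairing, of weight $1/(N-1)!!$, carrying two sets of spins and times. An edge is free, with label $(a,a')$, if it is free in both copies, and is tied otherwise. This model has the same form as the single one, with $K\otimes K$ and $K_0\otimes K_0$ in place of $K$ and $K_0$, and with the $2p$ functions $f_i\otimes1$ and $1\otimes f_i$. It defines a measure $\nu_T^{(2)}$.

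### The representation

The following applies to both models. Let $q$ be the number of labels, and put $\pi_*=1-\sum_a\pi_a$.

Take a Poisson process of clusters whose intensity is $n/|\mathcal C|$ times the law of the root cluster in the tree model. Let $V$ be its total number of vertices. Let $\mathcal H$ be the event that $V=n$ and all $N_a$ are even. On $\mathcal H$, match the free half-edges uniformly within each label. Give each free edge an independent time from its conditional law given the label. Call the resulting law, conditioned on $\mathcal H$, the *base law* $\mathbb B$.

Up to relabelling, on simple configurations whose tied edges form a forest, we have $\mu=\Pr(\mathcal H)\,J\,\mathbb B$, where
$$J=\frac{n!}{n^n}\,e^{\,n-N\pi_*/2}\,\frac{N^{m_*}\prod_a(N_a-1)!!\,\pi_a^{-N_a/2}}{(N-1)!!}\tag{9}$$
and $m_*=(N-\sum_a N_a)/2$ is the number of tied edges.

To see this, assign the factors $\phi_a$ of the free edges to the clusters. The total weight of labelled clusters on $h$ given vertices is then $(h-1)!\,d^{h-1}\Pr(|\mathcal C|=h)$: root at the first vertex, name the others, and choose their parent half-edges. Multiplying by $n^hN^{-(h-1)}/h!$ gives the stated intensity. Its total mass is $n-N\pi_*/2$, because a tree has one more vertex than edges. The exponential formula now gives (9).

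On admissible configurations with $\alpha$ small, Stirling's formula gives, uniformly,
$$J\sim\sqrt{2\pi n}\;2^{(q-1)/2}\exp\Big(\frac12\sum_a\Big[N_a\log\frac{N_a}{N\pi_a}-N_a+N\pi_a\Big]\Big).\tag{10}$$
The exponent is $|g|^2/4+O(|g|^3/\sqrt n)$.

We record three properties of $\mathbb B$, for fixed large $T$. Put $y_0=(V-n)/\sqrt n$.

**(B1)** We have $\Pr(\mathcal H)\sim2^{1-q}(2\pi\operatorname{Var}V)^{-1/2}$. Under $\mathbb B$, the vector $(g,y)$ converges to the Gaussian limit of $(g,y,y_0)$ conditioned on $y_0=0$.

This is the lattice local limit theorem, by Fourier inversion in $V$ and the parities. Single-vertex clusters with every label pattern have positive intensity. So the only lattice constraint is $\sum_a N_a\equiv dV\pmod2$.

**(B2)** Consider either the clusters of size at least two, or one half of a random splitting of all clusters. Under $\mathbb B$, this subprocess has bounded density with respect to its Poisson law.

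Indeed, the remaining single vertices ensure that $\Pr(V=n\mid\text{subprocess})=O(n^{-1/2})$. In particular, laws of large numbers for the clusters hold under $\mathbb B$.

**(B3)** Under $\mathbb B$, the empirical law of neighbourhoods converges to the tree model, for bounded measurable test functions. Whp no subgraph of bounded size has more edges than vertices. Given the clusters, the numbers of cycles of lengths $\ell\ge1$ with given free/tied patterns are asymptotically independent Poisson variables. Each word $i\in\{0,*\}^\ell$ other than $*\cdots*$ contributes $\lambda_\ell\operatorname{tr}(K_{i_1}\cdots K_{i_\ell})$ to the mean.

These follow from the usual configuration-model moment counts. A bounded set of prescribed disjoint free pairs, with labels $a_i$, occurs with probability $\sim\prod_i(N\pi_{a_i})^{-1}$. The numbers of tied paths with given length and end labels obey the law of large numbers, by (B2). Degrees are bounded, so each bounded subgraph with more edges than vertices has expected count $O(1/n)$.

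In particular, given the clusters, the probability of simplicity tends to
$$s_T=\exp\Big(-\frac b2\operatorname{tr}K_0-\frac{b^2}4\big(\operatorname{tr}K^2-\operatorname{tr}K_*^2\big)\Big).$$

**Proposition 9.** Let $T$ be large and $\alpha\le\alpha_0(T,M)$.

(a) The mass of $\nu_T$ tends to a limit $\mathfrak m_T$ independent of $M$ and $\alpha$, and $\mathfrak m_T$ has a finite positive limit as $T\to\infty$. The densities $d\hat\nu_T/d\mathbb B$ are uniformly integrable.

(b) If $b\kappa_1^2<1$, then the mass of $\nu_T^{(2)}$ likewise tends to a limit $\mathfrak m_T^{(2)}$, and
$$\lim_{T\to\infty}\frac{\mathfrak m_0\,\mathfrak m_T^{(2)}}{\mathfrak m_T^2}=\Lambda:=\exp\sum_{\ell\ge3}\lambda_\ell\delta_\ell^2<\infty.$$

*Proof.* We treat both models together. Subject to uniform integrability, which is proved below, (10) and (B1)–(B3) show that the mass tends to
$$\sqrt2\,s_T\,(\operatorname{Var}y_0)^{-1/2}\,2^{-q/2}\,\mathbb E\big[e^{|g|^2/4-b|y|^2/2}\bigm|y_0=0\big],\tag{11}$$
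where the variables are now Gaussian.

*The Gaussian integral.* Let $\Phi$ have columns $\phi_a/\sqrt{\pi_a}$, so that $K_0=\Phi\Phi^{\mathsf T}$. Let $F$ have columns $1,f_1,\dots,f_p$. Put $\Gamma=(I-bK_*)^{-1}$ and $\bar y=(y_0,y)$. Summing over tied paths gives
$$\operatorname{Cov}g=I+b\Phi^{\mathsf T}\Gamma\Phi,\qquad\operatorname{Cov}(g,\bar y)=\sqrt d\,\Phi^{\mathsf T}\Gamma F,\qquad\operatorname{Cov}\bar y=F^{\mathsf T}(I+dK_*\Gamma)F.$$
Put
$$E=\operatorname{Cov}\bar y+\operatorname{diag}(0,1/b,\dots,1/b),\qquad D=b\Gamma-d\,\Gamma FE^{-1}F^{\mathsf T}\Gamma.$$
After conditioning on $y_0=0$ and weighting by $e^{-b|y|^2/2}$, the vector $g$ has covariance $I+\Phi^{\mathsf T}D\Phi$. Let $\mathcal M_T=K_0^{1/2}DK_0^{1/2}$. If its spectrum lies below $1$, then (11) equals
$$\sqrt2\,s_T\,\big(b^p\det E\,\det(I-\mathcal M_T)\big)^{-1/2}.$$

As $T\to\infty$, $D$ converges in norm to the operator $D_\infty$ that equals $-1$ on constants and $b(I-\Pi)$ on $1^\perp$. Hence $\mathcal M_T\to\mathcal M=K^{1/2}D_\infty K^{1/2}$ in Hilbert–Schmidt norm. The spectrum of $\mathcal M$ lies below $1$, by the choice of $\Pi$ and, in the pair model, by $b\kappa_1^2<1$. Moreover,
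$$\operatorname{tr}\mathcal M_T-b\operatorname{tr}K_0\to-d-b\operatorname{tr}(K\Pi).$$
The regularised determinant $\det_2(I-\mathcal M)=\prod(1-x)e^{x}$, taken over the eigenvalues $x$, is continuous in Hilbert–Schmidt norm. So (11) tends to
$$\sqrt2\,d^{-p/2}\,{\det}_2(I-\mathcal M)^{-1/2}\exp\Big(-\frac d2-\frac b2\operatorname{tr}(K\Pi)-\frac{b^2}4\operatorname{tr}K^2\Big).$$

This expression factors over invariant subspaces. The constants, together with $\sqrt2\,e^{-d/2}$, contribute $\mathfrak m_0$. In the pair model, $1^\perp\otimes1$ and $1\otimes1^\perp$ each contribute the same factor as $1^\perp$ does in the single model. Finally, $1^\perp\otimes1^\perp$ contributes
$$\prod_{i,j}(1-b\kappa_i\kappa_j)^{-1/2}\exp\Big(-\frac{b\kappa_i\kappa_j}2-\frac{(b\kappa_i\kappa_j)^2}4\Big)=\Lambda.$$

*Uniform integrability.* Write $(g,\bar y)=\Sigma^{1/2}\xi$, where $\Sigma$ is the covariance matrix and $\xi$ lies in its range. Since (11) is finite, there is $c>0$ such that, for small $\alpha$, the exponent in (10) minus $b|y|^2/2$ is at most $(1/2-c)|\xi|^2$ on $\{y_0=0\}$. This difference is nonpositive unless $|y|\le|g|$, in which case $|\xi|=O(\alpha\sqrt n)$.

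Fix a unit vector $v$ and a small $h>0$. Then $\sqrt n\langle v,\xi\rangle$ is a centred Poisson sum with variance at most $n$ and terms $O(|\mathcal C|)$. On admissible configurations, the clusters larger than $h^{-2/3}$ contribute $O(Mnh^{4/3})$ to it, including their mean.

Exponentially tilt the other clusters with parameter $h$. Under the tilted law we still have $\Pr(V=n)=O(n^{-1/2})$, because of the single vertices. Therefore
$$\mathbb B\big(\text{admissible},\ \langle v,\xi\rangle\ge h\sqrt n\big)\le C\exp\Big(-\frac{nh^2}2\big(1-O(Mh^{1/3})\big)\Big).$$
Take a fine finite net of directions, and then $\alpha$ small. On admissible configurations, $|\xi|\ge x$ then has probability at most $Ce^{-(1-c)x^2/2}$ throughout the relevant range. So the densities have a bounded moment of order greater than one. ∎

For $\nu_T$, fix $M=2d^2$ and $\alpha=\alpha_0$. Events that hold whp under $\mathbb B$ hold whp under $\hat\nu_T$. The density $d\hat\nu_T/d\mathbb B$ is a function of the clusters times the indicator of simplicity. So the Poisson limits in (B3), for $\ell\ge3$, also hold under $\hat\nu_T$. By Lemmas 7 and 8 and (8),
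$$\mathbb P(\text{admissible})=1-o_T(1).\tag{12}$$

## 6. Comparing the process with the Gibbs measure

**Proposition 10.** (a) For each large $T$, $1/\rho$ is tight under $\hat\nu_T$. (b) $\rho$ is tight under $\mathbb P$.

*Proof.* Fix $T$; constants in this proof may depend on it. Put
$$Y=\int_T^\tau\frac{Z^2}{nu}\,dt,\qquad Y_0=\int_T^\tau\varepsilon\,dt=O(\log\log n).$$
Suppose that $U-nu$ and $R-nr$ are $O(n^{3/4})$ on $[T,\tau]$. Then the first two terms of (4), integrated over $[T,\tau]$, equal respectively
$$-\big(1+O(n^{-1/5})\big)Y/2\qquad\text{and}\qquad Y_0/2+o(1).\tag{13}$$
For $t\ge T$, the variables $U$, $R$ and $Z$ depend only on the clusters of size at least two.

*Estimates for the unconditioned Poisson process.* We show that
$$\mathbb EY=Y_0+O(1),\qquad\operatorname{Var}Y=O(1),\qquad\mathbb Ee^{Y_0-Y}=O(1).\tag{14}$$
In $L^2[T,\tau]$ we have $Y=\|\sum_{\mathcal C}\zeta_{\mathcal C}\|^2$, where $\zeta_{\mathcal C}(t)=\sum_{v\in\mathcal C}z_t(v)/\sqrt{nu(t)}$. The sum is centred and has covariance kernel $c$. By Lemma 4, the eigenvalues $a_i$ of this kernel satisfy $\sum a_i=Y_0+O(1)$ and $\sum a_i^2=O(1)$.

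Write $\langle\cdot\rangle$ for integration against the cluster intensity. Then
$$\langle\|\zeta\|^4\rangle\le Cn\big(\tau/(nu(\tau))\big)^2=O(n^{-0.9}).$$
Thus $\mathbb EY=\sum a_i$ and $\operatorname{Var}Y=2\sum a_i^2+\langle\|\zeta\|^4\rangle$ are as claimed.

Let $\mathsf G$ be an independent isonormal Gaussian process on $L^2[T,\tau]$. Use $e^{-\|x\|^2}=\mathbb Ee^{i\sqrt2\mathsf G(x)}$, the Poisson characteristic functional, and $1-\cos x\ge x^2/2-x^4/24$. These give
$$\mathbb Ee^{-Y}\le\mathbb E\min\Big(1,\ e^{-\langle\mathsf G(\zeta)^2\rangle+\langle\mathsf G(\zeta)^4\rangle/6}\Big)\le e\prod_i(1+2a_i)^{-1/2}+O(n^{-0.9}),$$
where the last step applies Markov's inequality to the quartic term. The product is at most $\exp(-\sum a_i+\sum a_i^2)$. This proves (14).

*Part (a).* By uniform integrability, it suffices to work under $\mathbb B$, on simple configurations. For $t\ge T$, (B2) lets us use the Poisson law.

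By Lemma 4, $U(t)$ and $R(t)$ have variance $O(nu(t))$. Both are monotone in $t$. So Chebyshev's inequality at $O(n^{1/4})$ grid points shows that (13) applies whp. By (14), the two terms in (13) have sum $O_p(1)$. The second and third terms of (4) are nonnegative. It therefore remains to bound $\int Z^2/R$ outside $[T,\tau]$.

For $t\ge\tau$, the lower-tail bound for nonnegative Poisson sums gives $\Pr(R<nr/2)\le e^{-cnr}$. Since $|Z|\le R$, Lemma 4 yields
$$\mathbb E[Z^2/R;\,R>0]\le\frac Ct\,\mathbf 1[nr\ge1]+Cnr\,e^{-cnr}.$$
This has bounded integral over $[\tau,\infty)$, because $nr(2\log n)<1$ and $-r'\ge r/d$.

For $t\le T$, whp $R\ge cn$. Given the clusters and a simple matching, $Z(t)$ is a bounded-difference function of independent free times, so it has variance $O(n)$. Its conditional mean is a sum over clusters, with terms $O(|\mathcal C|)$, that is centred under the Poisson law. Applying (B2) to the two halves of this sum gives $\int_0^TZ^2dt=O_p(n)$. This proves (a).

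*Part (b).* Let $\mathcal E$ be the event that:

* the configuration is admissible and (13) applies;
* $|g|,|y|\le M_0$;
* the two nonnegative terms of (4) have total integral at most $Y_0/2+M_0$.

By (12) and Lemmas 7 and 8, we can choose $M_0=M_0(T)$ with $\mathbb P(\mathcal E)=1-o_T(1)$. On $\mathcal E$ we have $\log\rho\le M_0+1+(Y_0-Y)_+/2$. Also $\mu\le C\,\mathbb B$ on $\mathcal E$, by (10) and (B1). By (B2) and (14),
$$\mathbb P(\mathcal E,\ Y_0-Y>x)\le C\,\mathbb E\big[e^{(Y_0-Y)/2};\,Y_0-Y>x\big]\le Ce^{-x/2},$$
where the expectation is under the Poisson law. Let $x\to\infty$ and then $T\to\infty$. Since $\rho$ does not depend on $T$, this proves (b). ∎

We shall use two consequences. Fix $\eta>0$. By part (a), for each large $T$ there is $C_{T,\eta}$ such that, for all events $A_n$,
$$\hat\nu_T(A_n)\le\eta+C_{T,\eta}\,\mathbb P(A_n)+o(1).\tag{15}$$
On admissible configurations, $\mathbb P=\rho\,e^{b|y|^2/2}\nu_T$. Both $\rho$ and $y$ are tight under $\mathbb P$ and independent of $T$, and $\mathfrak m_T$ is bounded. So there is $C_\eta$, *independent of $T$*, such that for all large $T$,
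$$\mathbb P(A_n)\le\eta+C_\eta\,\hat\nu_T(A_n)+o(1).\tag{16}$$

## 7. Contiguity: proof of Theorem 3

Let $Q$ be the uniform law on simple pairings, which projects to $Q_n$. Let $L_T$ be the density, with respect to $Q$, of the pairing $G$ under $\hat\nu_T$. Sample $G$ from this marginal, and let $\omega,\omega'$ be independent samples from $\hat\nu_T(\cdot\mid G)$.

**Step 1: the pair $(\omega,\omega')$ is admissible with probability $1-o_T(1)$.**

By (B3), the limiting mean number of bad $\ell$-cycles under $\hat\nu_T$ is at most $(C\|K_*\|_{HS}^{1/2})^\ell$. By Lemma 8(b) and (15), for fixed large $T$ the limiting probability of a bad cycle longer than $\ell$ tends to $0$ as $\ell\to\infty$. So the union of the tied edges is a forest with probability $1-o_T(1)$.

Similarly $\Delta=O_p(n)$ under $\hat\nu_T$. By the remark after (8), we can choose $M=M(T)$ in the pair model so that the bound on cluster sizes holds with probability $1-o_T(1)$.

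It remains to show that $N_{(a,a')}/N\to\pi_a\pi_{a'}$ in probability, for fixed $T$. Choose independent uniform edges $e,e'$. Whp the depth-$\ell$ neighbourhood of $e$ is a tree that avoids $e'$. Condition on $G$, $e$, $e'$, the boundary spins of this tree, and all data of $\omega$ outside it.

By (B3), the clusters meeting the tree have size $O_p(1)$, and whp no outside tied path joins two boundary vertices. The two numerical admissibility constraints hold whp with linear slack. So whp every choice of the inside data is admissible. Changing these data changes $e^{-b|y|^2/2}$ by a factor $1+o_p(1)$. The conditional law of the inside is therefore within $o_p(1)$, in total variation, of the tree model's law given the boundary spins.

The boundary spins have the tree model's law in the limit, by (B3). Letting $\ell\to\infty$, non-reconstruction shows that the conditional probability of label $a$ at $e$, given $G$, $e$, $e'$ and the label of $e'$, tends to $\pi_a$ in probability. Hence the first two moments of $N_{(a,a')}/N$ tend to $\pi_a\pi_{a'}$ and $(\pi_a\pi_{a'})^2$, as required.

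**Step 2: conditioning on short cycles.**

Let $\chi(G)\le1$ be the conditional probability that the pair is admissible. Step 1 and Proposition 9 give
$$\mathbb E_Q[L_T(1-\chi)]=o_T(1),\qquad\mathbb E_Q[(L_T\chi)^2]\le\mathbb E_Q[L_T^2\chi]=\Lambda+o_T(1).\tag{17}$$

Let $\Psi_h=\prod_{\ell=3}^h(1+\delta_\ell)^{X_\ell}e^{-\lambda_\ell\delta_\ell}$. Let $\tilde\Psi_h$ be the same function of independent $\mathrm{Po}(\lambda_\ell)$ variables. Then $\mathbb E\tilde\Psi_h^2\uparrow\Lambda$. Also $\log\tilde\Psi_h$ has bounded mean and variance, because $\sum\lambda_\ell\delta_\ell^2<\infty$.

Under $\hat\nu_T$, the limiting mean of $X_\ell$ is $\lambda_\ell(\operatorname{tr}K^\ell-\operatorname{tr}K_*^\ell)$, which tends to $\lambda_\ell(1+\delta_\ell)$. The Poisson law with these means is the original one tilted by $\tilde\Psi_h$. For $x\ge1$ and $\Psi=\Psi_h\wedge x$, it follows that
$$\mathbb E_Q[L_T\chi\Psi]=\mathbb E\big[\tilde\Psi_h(\tilde\Psi_h\wedge x)\big]+o_T(1).$$
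Together with (17), this gives
$$\mathbb E_Q(L_T\chi-\Psi)^2\le\Lambda-\mathbb E(\tilde\Psi_h\wedge x)^2+o_T(1).$$
So for every $\eta>0$ we can choose $h$ and $x$ with
$$\mathbb E_Q|L_T-\Psi|\le\eta+o_T(1).\tag{18}$$

**Step 3: conclusion.**

Suppose that $Q(A_n)\to0$. Since $\Psi$ is bounded and $\eta$ is arbitrary, (18) gives $\hat\nu_T(A_n)=o_T(1)$. Then (16) gives $\mathbb P(A_n)\to0$.

Conversely, suppose that $\mathbb P(A_n)\to0$. By (15), $\hat\nu_T(A_n)\to0$ for every large $T$. By (18), $\limsup\mathbb E_Q[\Psi;A_n]\le\eta$. Hence, for $0<a<1$,
$$\limsup Q(A_n)\le\sup_h\Pr(\tilde\Psi_h\le a)+\eta/a.$$
Let $\eta\to0$ and then $a\to0$. This proves Theorem 3, and with it Theorem 1. ∎

## 8. Connectivity: proof of Theorem 2

Let $d\ge3$. Proposition 9(a) and (16) hold for every $d$. So it suffices to show, for fixed large $T$, that the $\mathbb B$-probability of being simple and not $d$-connected tends to $0$.

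Condition on the clusters. Whp every $N_a$ is $\Theta(n)$, and any two labels occur together at $\Theta(n)$ vertices. Every cluster has $(d-2)|\mathcal C|+2\ge3$ free half-edges.

Consider a vertex set $A$ with at most $d^2$ edges leaving it. Let $s_a$ be its number of half-edges with label $a$. Let $\mathsf h$ be the binary entropy function, and put $\mathcal S=\sum_aN_a\mathsf h(s_a/N_a)$.

There are $n^{O(1)}$ choices for the profile $(s_a)$, the tied edges leaving $A$, and the intersection of $A$ with the clusters containing those edges. Fix these choices, and take $A$ uniformly from the family $\mathcal A$ of compatible sets. By subadditivity of entropy and concavity,
$$\log|\mathcal A|\le\sum_{\mathcal C\text{ uncut}}\mathsf h\big(\Pr(\mathcal C\subseteq A)\big)\le\frac13\sum_{x\text{ free half-edge}}\mathsf h\big(\Pr(x\text{ is at }A)\big)\le\frac{\mathcal S}3.$$

In a uniform matching of $N_a$ points, exactly $j\le d^2$ pairs leave a given $s_a$-set with probability at most
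$$N_a^{\,j}\binom{N_a/2}{(s_a-j)/2}\Big/\binom{N_a}{s_a}\le n^{O(1)}e^{-N_a\mathsf h(s_a/N_a)/2}.$$
So the expected number of such sets with a given profile is at most $n^{O(1)}e^{-\mathcal S/6}$. Whp, therefore, every such set has $\mathcal S=O(\log n)$. This forces $\min(s_a,N_a-s_a)=O(1)$ for every $a$.

Since any two labels share $\Theta(n)$ vertices, either $A$ or its complement has $O(1)$ free half-edges in total. The tied edges form a forest, so a side with $h$ vertices has at least $h-d^2$ free half-edges. Hence one side has bounded size.

Now suppose that the graph is simple and is disconnected by deleting at most $d-1$ vertices. Let $A$ be a smallest remaining component, and let $X$ be its set of outside neighbours. Then $|X|\le d-1$ and $2\le|A|=O(1)$.

* If $|A|=2$, then $A\cup X$ spans at least $2d-1>d+1\ge|A|+|X|$ edges.
* If $|A|\ge3$, it spans at least $(d|A|+|X|)/2>|A|+|X|$ edges.

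In both cases a subgraph of bounded size has more edges than vertices. By (B3), this has probability $o(1)$. ∎
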